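\documentclass{amsart}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\overline \C}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Completely invariant Julia sets: a short proof]
{A short proof of Stankewitz's theorem on completely invariant Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be polynomials of degree at least two whose Julia sets
differ. Stankewitz proved that a closed set with three or more points
which is completely invariant under both maps must be the whole Riemann
sphere. We give a short proof, by comparing the values which the Green's
functions of $f$ and $g$ take on such a set.
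\end{abstract}

\maketitle

\section{Introduction}

This note concerns the completely invariant Julia set $E(G)$ of a
rational semigroup $G$. Stankewitz~\cite{St} introduced this set and
proved that it is the whole sphere as soon as $G$ contains two
polynomials $f$ and $g$ with different Julia sets. Wang and
Huang~\cite{WH} later characterized the polynomial semigroups with
$E(G)\neq\CC$ as the nearly abelian ones. Our aim is a simpler proof of
Stankewitz's theorem.

The proof in~\cite{St}, which is the only one we have seen, has four
stages. It builds $E(G)$ from the two Julia sets in order to settle the
case in which $E(G)$ has interior points. In the other case it shows
that $g$ becomes a monomial $az^l$ in the B\"ottcher coordinate of $f$.
It then obtains $|a|=1$ from a study of two affine maps and their
partially defined inverses on a half-line. Finally it deduces that the
Julia sets coincide.

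We need no construction of $E(G)$, no normal form for $g$ and no affine
dynamics. Let $u$ and $v$ be the Green's functions of $f$ and $g$, and
let $B$ be the set of values of $u$ on $E(G)$. Because $v-u$ is bounded,
the triangle inequality shows that the values of $v$ on $E(G)$ also lie
in $B$. If $B$ had a long gap $(a,b)$, we would therefore have $v\leq u$
on the curve $u=a$ and $v\geq u$ on the curve $u=b$, and the maximum
principle would force $u=v$. So $B$ has no gaps, and the theorem follows.

Several ingredients come from earlier work. Lemma~\ref{levels} is a form
of Lemma~5 of~\cite{St}. The commutator $f^{-n}g^{-n}f^ng^n$ behind
Lemma~\ref{values} is used for affine maps in Lemma~7 of~\cite{St}; the
saving here comes from applying it to the polynomials themselves. The
continuation step which ends Lemma~\ref{gap}, and the first and last steps
in the proof of Theorem~\ref{main}, correspond to parts of Lemmas~8, 4
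and~2 of~\cite{St}. Stankewitz, Sugawa and Sumi (\cite{SSS}, Example~2.2)
stretch a gap by iteration and then push an endpoint into it, for a
particular pair of real rational maps. None of these results is assumed
below. We use only Montel's theorem, elementary properties of harmonic
functions, and the textbook facts collected in Theorem~\ref{green}.

\section{Definitions and basic facts}

A \emph{rational semigroup} is a nonempty set of rational maps of the
Riemann sphere $\CC$, each of degree at least two, which is closed under
composition. We write $\langle f,g\rangle$ for the semigroup generated by
$f$ and $g$. The $n$th iterate of a map $h$ is $h^n$, and its Julia set
$J_h$ consists of the points having no neighborhood on which the iterates
form a normal family. A set $S$ is \emph{completely invariant} under $h$
if $h^{-1}(S)=S$.

The following definition is from~\cite{St}.

\begin{definition}\label{Edef}
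The \emph{completely invariant Julia set} $E(G)$ of a rational semigroup
$G$ is the intersection of all closed subsets of $\CC$ which have at
least three points and are completely invariant under every map in $G$.
\end{definition}

By Montel's theorem each set in this intersection contains $J_h$ for all
$h\in G$ (see~\cite{Be}, p.~67). Thus $E(G)$ is closed, and for each
$h\in G$ it is completely invariant under $h$ and contains $J_h$.

\begin{example}[see~\cite{St}, Example~1]
If two polynomials $f$ and $g$ have the same Julia set, then that set
takes part in the intersection, and so it equals $E(\langle f,g\rangle)$.
In this case $E(\langle f,g\rangle)$ is a compact subset of $\C$.
\end{example}

We recall the standard properties of the basin of infinity, the Green's
function and the B\"ottcher coordinate of a single polynomial
(see~\cite{Mi}, \S9). Here and below, boundaries are taken in $\C$.

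\begin{othertheorem}\label{green}
Let $p$ be a polynomial of degree $d\geq2$. The set
$\Omega_p=\{z\in\C:p^n(z)\to\infty\}$ is open and connected, its
complement in $\C$ is bounded, and $\partial\Omega_p=J_p$. The Green's
function $u_p=\lim_{n\to\infty}d^{-n}\log^+|p^n|$ is continuous on $\C$
and has the following properties.
\begin{enumerate}
\item[(i)] It is positive and harmonic on $\Omega_p$, and zero elsewhere.
\item[(ii)] We have $u_p\circ p=d\,u_p$, and $u_p(z)-\log^+|z|$ is
bounded on $\C$.
\item[(iii)] For some $R>0$ there is a conformal map $\phi$ of
$\{u_p>R\}$ onto $\{\zeta\in\C:|\zeta|>e^R\}$ such that
$\phi(p(z))=\phi(z)^d$ and $u_p(z)=\log|\phi(z)|$.
\end{enumerate}
\end{othertheorem}

The statements to be proved are Theorems~1 and~2 of~\cite{St}.

\begin{theorem}[Stankewitz]\label{main}
If $f$ and $g$ are polynomials of degree at least two with $J_f\neq J_g$,
then $E(\langle f,g\rangle)=\CC$.
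\end{theorem}

By Definition~\ref{Edef}, enlarging $G$ can only enlarge $E(G)$. Hence
Theorem~\ref{main} implies the next statement.

\begin{theorem}[Stankewitz]\label{main2}
If a rational semigroup $G$ contains two polynomials with different Julia
sets, then $E(G)=\CC$.
\end{theorem}

\section{Auxiliary results}

From now on $f$ and $g$ are polynomials of degrees $k,l\geq2$, with
Green's functions $u=u_f$ and $v=u_g$. By Theorem~\ref{green}(ii) there
is a constant $M$ such that
\begin{equation}\label{basic}
u\circ f=ku,\qquad v\circ g=lv,\qquad |u-v|\leq M \quad\text{on }\C.
\end{equation}
We put
\[
E=E(\langle f,g\rangle),\qquad X=E\cap\C,\qquad B=u(X).
\]
The set $X$ is closed in $\C$ and completely invariant under $f$ and $g$.
Since $u$ is continuous and tends to $+\infty$ at $\infty$, the set $B$ is
closed. Since $f(X)=X$, we have $kB=B$.

The first lemma says that $B$ determines $X$ inside $\Omega_f$.

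\begin{lemma}\label{levels}
If $u(w)$ is a positive element of $B$, then $w\in X$.
\end{lemma}

\begin{proof}
Choose $z\in X$ with $u(z)=u(w)$, and take $R$ and $\phi$ for $f$ from
Theorem~\ref{green}(iii). After applying the same iterate of $f$ to $z$
and $w$, we may assume that $u(z)=u(w)>R$. Then $|\phi(z)|=|\phi(w)|$.
If $\omega^{k^n}=1$ for some $n$, then $\phi^{-1}(\omega\phi(z))$ has the
same image as $z$ under $f^n$, and so it lies in $X$. Such $\omega$ are
dense in the unit circle and $X$ is closed, so $w\in X$.
\end{proof}

The second lemma relates the two polynomials.

\begin{lemma}\label{values}
We have $v(X)\subset B$.
\end{lemma}

\begin{proof}
Let $z\in X$, put $w_n=f^n(g^n(z))$, and choose any $z_n$ with
$g^n(f^n(z_n))=w_n$. Then $z_n\in X$ by complete invariance.
By~\eqref{basic},
\begin{align*}
|u(w_n)-k^nl^nv(z)|&=k^n\,|(u-v)(g^n(z))|\leq k^nM,\\
|v(w_n)-k^nl^nu(z_n)|&=l^n\,|(v-u)(f^n(z_n))|\leq l^nM.
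\end{align*}
As $|u(w_n)-v(w_n)|\leq M$, it follows that
\[
|u(z_n)-v(z)|\leq\frac{k^n+l^n+1}{k^nl^n}\,M\longrightarrow0.
\]
Each $u(z_n)$ lies in the closed set $B$, and hence so does $v(z)$.
\end{proof}

\section{Proof of the main result}

We first show that a gap in $B$ forces the Julia sets to agree.

\begin{lemma}\label{gap}
If $B\cap[a,b]=\{a,b\}$ for some $0<a<b$, then $J_f=J_g$.
\end{lemma}

\begin{proof}
Since $kB=B$, we may multiply $a$ and $b$ by a power of $k$ and assume
that $a>M$ and $b-a>M$. Then $D=\{u>a\}$ lies in $\Omega_f\cap\Omega_g$,
where $v-u$ is harmonic. Being bounded, $v-u$ extends harmonically to
$\infty$.

If $u(z)=a$, then $v(z)\in B$ by Lemmas~\ref{levels} and~\ref{values}.
Also $v(z)\leq a+M<b$, and so $v(z)\leq a$. Thus $v-u\leq0$ on
$\partial D$, and the maximum principle on $D\cup\{\infty\}$ gives
$v-u\leq0$ on $D$.

Now choose $w\in X$ with $u(w)=b$. Then $v(w)\in B$ and $v(w)\geq b-M>a$,
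and so $v(w)\geq b=u(w)$. Hence $v-u$ has a local maximum, equal to zero,
at the point $w\in D$. It therefore vanishes on the whole component $C$
of $\Omega_f\cap\Omega_g$ which contains $w$.

At each point of $\partial C$ one of $u$ and $v$ is zero, and by
continuity they are equal, so both are zero. Thus $\partial C$ meets
neither of the connected sets $\Omega_f$ and $\Omega_g$. Consequently
$\Omega_f=C=\Omega_g$, and taking boundaries gives $J_f=J_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $J_f\neq J_g$, we may name the polynomials so that
$\Omega_f\not\subset\Omega_g$. The connected set $\Omega_f$ then meets
both $\Omega_g$ and its complement, and so it contains a point $z_0$ of
$\partial\Omega_g=J_g\subset X$.

The closed set $B$ contains the positive numbers $k^nu(z_0)$ for all
$n\in\mathbb Z$. A positive number outside $B$ would therefore lie in a
gap of the kind excluded by Lemma~\ref{gap}. Hence $(0,\infty)\subset B$,
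and Lemma~\ref{levels} gives $\Omega_f\subset E$.

The iterates of $g$ thus map $\Omega_f$ into $E$. They do not form a
normal family on $\Omega_f$, because $z_0\in J_g$. By Montel's theorem
$E$ omits at most two points of the sphere. Since $E$ is closed, $E=\CC$.
\end{proof}

\end{document}
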